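\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\sub}{\mathcal{S}}
\newcommand{\con}{\mathcal{C}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\newenvironment{prf}{\noindent\textbf{Proof.} }{\ \rule{0.5em}{0.5em}\vskip .5em}

\begin{document}

\title{Counting the Closed Subgroups of\\ Profinite Groups up to Conjugacy}
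\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The profinite groups of finite rank with countably many conjugacy classes of closed subgroups are classified by an explicit list of $p$-adic Lie algebras, all of dimension at most seven. Any further profinite group with this property would contain a Noetherian pro-$p$ group of infinite rank. It is also shown that the space of closed subgroups of a profinite group, and the space of their conjugacy classes, are dyadic exactly when the weight of the group is at most $\aleph_1$.
\end{abstract}

\section{Introduction}

Let $G$ be an infinite profinite group of weight $w(G)$, let $\sub(G)$ be its space of closed subgroups, and let $\con(G)$ be the space of their conjugacy classes. Gartside and Smith \cite{GS} proved that $\sub(G)$ is countable if $G$ has a central open subgroup $\mathbb Z_{p_1}\times\cdots\times\mathbb Z_{p_n}$, for distinct primes $p_i$, and has size $2^{w(G)}$ otherwise. In this paper we ask when the stronger conclusion $|\con(G)|=2^{w(G)}$ holds.

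The answer, Theorem \ref{tmain}, is as follows. The space $\con(G)$ is countable if $G$ has an open subgroup $P_1\times\cdots\times P_n$, where the $P_i$ are analytic pro-$p_i$ groups for distinct primes, and each of their Lie algebras is one of
\[
\fsl_2(\Qp),\qquad \fsl_1(D),\qquad \Qp^2\rtimes\fsl_2(\Qp),\qquad \m_d\rtimes\Qp\quad(0\le d\le 6).
\]
Here $D$ is the quaternion division algebra over $\Qp$, and $\m_d$ is a particular nilpotent algebra of dimension $d$, on which $\Qp$ acts as in Definition \ref{dlist}. In all other cases $|\con(G)|=2^{w(G)}$, provided that $G$ does not contain a Noetherian pro-$p$ group of infinite rank.

The proviso holds if $G$ has finite rank, is virtually soluble, or is linear over a local field, so for these groups the classification is complete. We have not been able to remove it in general. Whether Noetherian pro-$p$ groups of infinite rank exist at all is an old question, usually attributed to Lubotzky and Mann \cite{LM}, and as far as we know it is open. (The preprint \cite{Ambi} argues that they do not. We have not verified that argument and do not use it.)

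The problem has been approached from several sides. Balchin, Barnes and Barthel \cite{BBB} showed that $\con(G)$ is countable exactly when the category of rational $G$-spectra is stratified. They determined the abelian groups with this property, and observed that any group with the property is finitely generated and virtually pronilpotent, with order divisible by only finitely many primes. Xu \cite[Lemma 4.3]{Xu} proved countability for the groups $\Zp\rtimes\Zp$ with faithful action. Barnea, Camina, Ershov and Lewis \cite{BCEL} classified the pro-$p$ groups covered by finitely many conjugacy classes of procyclic subgroups, and noted that countably many classes suffice for $\Zp\rtimes\Zp^\times$ and $\mathrm{PGL}_2(\Zp)$. We claim no novelty for individual examples of dimension at most three. What is new is the full list, and with it the sharp bound of seven on the dimension.

We also decide, with no hypothesis on $G$, the Cantor cube question considered in \cite[Section 6]{GS}. It is shown there that $\sub(G)$ is homeomorphic to $\{0,1\}^{w(G)}$ when $w(G)=\aleph_1$, and Haydon is credited with showing that this fails for $C_2^{\aleph_2}$. We prove that it fails for \emph{every} profinite group of weight at least $\aleph_2$. Indeed, not even $\con(G)$ is then a continuous image of a Cantor cube (Theorem \ref{tdyadic}). This threshold was discovered by Shapiro \cite{Sha} for spaces of closed subsets. For spaces of subgroups of compact abelian groups it is, to our knowledge, due to Tsybenko \cite{Tsy}.

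\section{Background Material}

Subgroups of profinite groups are understood to be closed, and generation is topological. Finite sets count as countable.

\paragraph{Spaces of Subgroups}
The sets $B(H,N)=\{K\le G\mid KN=HN\}$, for $N$ open and normal, form a base for a profinite topology on $\sub(G)$. By compactness, two subgroups are conjugate if and only if their images in every finite quotient are conjugate. Hence conjugacy classes are closed in $\sub(G)$, and $\con(G)=\varprojlim\con(G/N)$ is a profinite space. Both spaces are countably based if $G$ is.

\begin{thm}[{\cite[Theorems 5.6, 6.8 and 6.9]{GS}}]\label{tgs}
Let $G$ be a profinite group.
\begin{enumerate}
\item[(i)] If $\sub(G)$ has an isolated point, then $G$ is finitely generated and virtually pronilpotent, and its order has finitely many prime divisors.
\item[(ii)] If $w(G)=\aleph_1$, then $\sub(G)$ is homeomorphic to $\{0,1\}^{\aleph_1}$.
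\item[(iii)] If $w(G)>\aleph_0$, then $G$ has exactly $2^{w(G)}$ subgroups, and exactly $2^{w(G)}$ normal subgroups.
\end{enumerate}
\end{thm}

\begin{cor}\label{cdich}
If $G$ is infinite, then $|\con(G)|$ is $\aleph_0$ or $2^{w(G)}$.
\end{cor}

\begin{prf}
For uncountable weight use (iii). For countable weight $\con(G)$ is an infinite compact metrizable space, and so has size $\aleph_0$ or $2^{\aleph_0}$.
\end{prf}

\paragraph{Analytic Groups}
A profinite group has \textbf{finite rank} if there is a finite bound on the number of generators needed for its subgroups. It is \textbf{Noetherian} if all its subgroups are finitely generated. We use the following standard facts, for which see \cite{DDMS} and \cite{Serre}.

A pro-$p$ group $P$ has finite rank if and only if it is $p$-adic analytic. It then has an open characteristic uniform subgroup, which is torsion-free, and a finite-dimensional Lie algebra over $\Qp$. Every subalgebra is the Lie algebra of a subgroup of $P$. Two subgroups have the same Lie algebra if and only if their intersection is open in both. If a compact $p$-adic Lie group with Lie algebra $\g$ acts analytically on a manifold $X$, then the orbit of $x$ is a compact submanifold, and it is open if and only if the tangent map $\g\to T_xX$ is onto.

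Let $\g$ be a finite-dimensional Lie algebra over $\Qp$. By an \textbf{inner group} for $\g$ we mean a second countable $p$-adic Lie group acting analytically on $\g$ by automorphisms, whose Lie algebra maps onto $\ad\g$. For example, any analytic pro-$p$ group with Lie algebra $\g$ is an inner group. Any two inner groups have open subgroups with the same image in $\mathrm{Aut}(\g)$, and open subgroups have countable index. So the next definition does not depend on the choice of inner group.

\begin{defn}
The Lie algebra $\g$ is \textbf{sparse} if an inner group has countably many orbits on the set of subalgebras of $\g$.

An element $x\in\g$ is \textbf{generic} if $0$ is a simple root of the characteristic polynomial of $\ad x$, and all eigenspaces of $\ad x$ over $\overline{\mathbb Q}_p$ are one-dimensional.
\end{defn}

\begin{lemma}\label{lorb}
Let $\g$ be a finite-dimensional Lie algebra over $\Qp$.
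\begin{enumerate}
\item[(i)] If $\g$ is sparse, so is every quotient of $\g$.
\item[(ii)] If $\g$ is sparse and $\fa$ is a non-zero ideal, then $\fa=\Qp v+[\g,v]$ for some $v\in\fa$.
\item[(iii)] If $\g$ is sparse and $\fa$ is an abelian ideal of dimension $m\ge4$, then $\dim\g/\fa\ge4$.
\item[(iv)] The subalgebras that contain a generic element fall into countably many orbits.
\end{enumerate}
\end{lemma}

\begin{prf}
As inner group take a uniform group with Lie algebra $\g$. It preserves all ideals and induces an inner group on each quotient, which gives (i).

Suppose that $\g$ is sparse and that every $k$-dimensional subspace of the ideal $\fa$ is a subalgebra. The Grassmannian of these subspaces is a countable union of compact orbits, so by Baire's theorem some orbit is open. Thus the map $\g\to\Hom(\h,\fa/\h)$ given by the bracket is onto for some $k$-dimensional $\h\subseteq\fa$. Taking $k=1$ gives (ii). In (iii) take $k=2$. The map vanishes on $\fa$, so $\dim\g/\fa\ge2(m-2)\ge4$.

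For (iv), if $x$ is generic then $\g=\Qp x+[\g,x]$, so the line $\Qp x$ has an open orbit in $\mathbb P(\g)$. There are only countably many open orbits. A subalgebra containing $x$ is invariant under $\ad x$, and $\ad x$ has only finitely many invariant subspaces.
\end{prf}

\section{When a Lie Algebra is Sparse}

Let $\m_6$ be the Lie algebra over $\Qp$ with basis $e_1,e_2,e_3,e_4,e_5,e_7$ and
\[
\begin{array}{lll}
[e_1,e_2]=e_3,\quad & [e_1,e_3]=e_4,\quad & [e_1,e_4]=e_5,\\[2pt]
[e_2,e_3]=e_5, & [e_2,e_5]=e_7, & [e_3,e_4]=-e_7,
\end{array}
\]
the other brackets $[e_i,e_j]$ with $i<j$ being zero. It is graded by the subscripts, so the Jacobi identity needs checking only on $e_1,e_2,e_4$, where it holds. For $0\le d\le6$ let $\m_d$ be the quotient of $\m_6$ by the span of the last $6-d$ basis vectors. Thus $\m_d$ is abelian for $d\le2$, and $\m_3$ is the Heisenberg algebra.

\begin{defn}\label{dlist}
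The list $\mathcal L_p$ consists of the following Lie algebras.
\begin{enumerate}
\item[(a)] $\m_d\rtimes\Qp y$ with $0\le d\le4$, where $y$ acts as an invertible derivation which, if $d\ge2$, is not scalar on $\m_d/[\m_d,\m_d]$.
\item[(b)] $\m_5\rtimes\Qp y$ and $\m_6\rtimes\Qp y$, where $[y,e_i]=ie_i$.
\item[(c)] $\fsl_2(\Qp)$, $\fsl_1(D)$ and $\Qp^2\rtimes\fsl_2(\Qp)$, the last with the natural action.
\end{enumerate}
\end{defn}

We show that the non-zero sparse algebras are exactly these. For a nilpotent algebra $\n$ we write $\gamma_1=\n$ and $\gamma_{i+1}=[\n,\gamma_i]$.

\paragraph{Continuum Many Orbits}
The analysis of nilpotent algebras of maximal class in the next proof follows the pattern of Vergne \cite{Ver}, but is self-contained.

\begin{propn}\label{pnec}
Every non-zero sparse Lie algebra $\g$ belongs to $\mathcal L_p$.
\end{propn}

\begin{prf}
By Lemma \ref{lorb}(ii) there is a $y$ with $\g=\Qp y+[\g,y]$. Then $\ad y$ is invertible on $\g/\Qp y$, so $0$ is a simple root of its characteristic polynomial on $\g$.

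First suppose that $\g$ is not soluble. Let $\fr$ be its radical and $\fs=\g/\fr$. The multiplicity of $0$ for $\ad y$ on $\fs$ is at least the absolute rank of $\fs$. So this rank is one, $\fs$ is $\fsl_2(\Qp)$ or $\fsl_1(D)$, and $\ad y$ is invertible on $\fr$. Hence $\fr=[\g,\fr]$ is nilpotent, and its lower central factors are $\fs$-modules.

Over $\overline{\mathbb Q}_p$ the image of $y$ spans a Cartan subalgebra of $\fs$. None of these modules has a zero weight, so all their weights are odd. But the second factor is a quotient of $\Lambda^2(\fr/[\fr,\fr])$, whose weights are even. So that factor is zero, and $\fr$ is abelian, of even dimension. By Lemma \ref{lorb}(iii) its dimension is $0$ or $2$. In the latter case $\fs\cong\fsl(\fr)$. By Levi's theorem $\g$ is of type (c).

Now suppose that $\g$ is soluble. Then $\n=[\g,\g]$ is a nilpotent proper ideal, and $\ad y$ vanishes on $\g/\n$. So $\g=\n\rtimes\Qp y$, with $\ad y$ invertible on $\n$. Let $d=\dim\n$. If $d\le1$ we are done, so assume $d\ge2$, whence $\dim\n/\gamma_2\ge2$. Lemma \ref{lorb}(ii) gives $v\in\n$ with
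\[
\n=\Qp v+\Qp[y,v]+[\n,v].
\]
Therefore $v$ and $[y,v]$ form a basis of $\n/\gamma_2$, so that $y$ is not scalar there, and $[\n,v]=\gamma_2$. The nilpotent operator $\ad v$ on $\n/\Qp v$ then has one-dimensional cokernel, so it is a single Jordan block, of size $d-1$. Thus $\gamma_{d-1}\ne0$, and $\dim\gamma_i/\gamma_{i+1}=1$ for $2\le i\le d-1$. If $d\le3$ this shows that $\n\cong\m_d$.

For $d\ge4$ put $\fc=\{u\in\n\mid[u,\gamma_2]\subseteq\gamma_4\}$. This is an ideal of $\g$, of codimension one in $\n$, containing $\gamma_2$. Choose $e_1\in\n\setminus\fc$ and $e_2\in\fc\setminus\gamma_2$, and put $e_3=[e_1,e_2]$, $e_4=[e_1,e_3]$ and $e_5=[e_1,e_4]$. If $d=4$ this exhibits $\n$ as $\m_4$, and $\g$ is of type (a).

Let $d\ge5$. Since $[e_2,e_4]=[e_1,[e_2,e_3]]\in\gamma_5$, we have $[\fc,\gamma_3]\subseteq\gamma_5$, and $e_5$ spans $\gamma_4/\gamma_5$. If $[e_2,e_3]$ lay in $\gamma_5$, then $\fc/\gamma_5$ would be an abelian ideal of dimension four and codimension two in $\g/\gamma_5$, contrary to Lemma \ref{lorb}(i),(iii). So $[e_2,e_3]$ also spans $\gamma_4/\gamma_5$.

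Let $\alpha$ and $\beta$ be the eigenvalues of $\ad y$ on $\n/\fc$ and $\fc/\gamma_2$. Computing the eigenvalue on $\gamma_4/\gamma_5$ from these two spanning vectors gives $3\alpha+\beta=\alpha+2\beta$. As $\alpha\ne0$, we may rescale $y$ so that $\alpha=1$ and $\beta=2$. The eigenvalues on $\gamma_i/\gamma_{i+1}$, for $i\ge2$, begin $3,4,5$ and increase by $1$ or $2$ at each step. So $\ad y$ has distinct eigenvalues on $\n$, and we may take $e_1$ and $e_2$ to be eigenvectors. After rescaling $e_2$ we have $[e_2,e_3]=e_5$. If $d=5$, then $\g$ is the first algebra in (b).

Let $d\ge6$. If the eigenvalue on $\gamma_5/\gamma_6$ were $6$, then $\gamma_2/\gamma_6$ would have eigenvalues $3,4,5,6$. It would thus be an abelian ideal of dimension four and codimension three in $\g/\gamma_6$, again contrary to Lemma \ref{lorb}. So $6$ is not an eigenvalue. Hence $[e_1,e_5]=[e_2,e_4]=0$, and $e_7=[e_2,e_5]$ is non-zero.

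Applying $\ad e_1$ to $[e_2,e_4]=0$ gives $[e_3,e_4]=-e_7$. Applying it to the two expressions for $e_7$ gives
\[
[e_1,e_7]=[e_3,e_5]\qquad\text{and}\qquad[e_1,e_7]=-[e_3,e_5],
\]
so both brackets vanish. Applying it to $[e_3,e_5]=0$ gives $[e_4,e_5]=0$. Finally $[e_2,e_7]=-[e_2,[e_3,e_4]]=-[e_5,e_4]=0$. Since $e_1$ and $e_2$ generate $\n$, we conclude that $\n=\m_6$, and $\g$ is the second algebra in (b).
\end{prf}

\paragraph{Countably Many Orbits}
For $\g=\n\rtimes\Qp y$ of type (a) or (b), we use the inner group $\exp(\ad\n)\rtimes T$, where $T$ consists of the maps $\exp(s\ad y)$ with $s$ in a small compact open subgroup of $\Qp$. We shall use the fact that an open subgroup of $\Qp^\times$ has countably many orbits on $\Qp$.

\begin{lemma}\label{lsuffa}
The algebras of types (a) and (c) are sparse.
\end{lemma}

\begin{prf}
Let $\g=\n\rtimes\Qp y$ be of type (a). For $u\in\n$, the maps $\ad(y+u)$ and $\ad y$ agree on the lower central factors of $\n$. With suitable labelling, their eigenvalues on $\n$ are the first $d$ of $\alpha,\beta,\alpha+\beta,2\alpha+\beta$. These $d$ numbers are non-zero, so the only possible coincidence among them is $\alpha=\beta$. In that case there is a Jordan block on $\n/\gamma_2$. Thus every element outside $\n$ is generic. By Lemma \ref{lorb}(iv) it remains to consider proper subalgebras $\h$ of $\n$, and we may assume $d\ge2$.

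Put $\fc=\gamma_2$ if $d\le3$, and $\fc=\langle e_2,e_3,e_4\rangle$, the centralizer of $\gamma_2$ in $\n$, if $d=4$. Suppose that $\h$ contains some $v\notin\fc$. Then $[v,\gamma_i]=\gamma_{i+1}$ for all $i\ge1$. As $\h$ is proper, $\h=\Qp v+(\h\cap\gamma_2)$. Moreover $\h\cap\gamma_2$ is invariant under $\ad v$, so it is one of the $\gamma_i$. Correcting one lower central factor at a time, we see that $v+\gamma_2$ is a single orbit of $\exp(\ad\n)$. So, up to this group, $\h$ is determined by $i$ and a line in $\n/\gamma_2$. At most two such lines are invariant under $y$, and the others have open $T$-orbits. Hence these $\h$ fall into countably many orbits.

Suppose that $\h\subseteq\fc$. If $d\le3$ there are at most two possibilities, so let $d=4$. On the abelian ideal $\fc$ the operators $E=\ad e_1$ and $Y=\ad y$ satisfy $[Y,E]=\alpha E$. So $\fc$ has a basis $f_0$, $f_1=Ef_0$, $f_2=Ef_1$ with $Yf_i=(\beta+i\alpha)f_i$. A suitable $\exp(sE)$ takes $\h$ to a coordinate subspace, to $\langle f_0+bf_2\rangle$, or to $\langle f_0+bf_2,f_1\rangle$. Now $\exp(sY)$ multiplies $b$ by $\exp(2\alpha s)$, so again there are countably many orbits.

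In type (c), an element is generic if its image in the simple quotient is not nilpotent. Indeed the eigenvalues are then $0,\pm2\lambda$, together with $\pm\lambda$ in the five-dimensional case, for some $\lambda\ne0$. This settles $\fsl_1(D)$, which has no non-zero nilpotent elements. It remains to treat $\g=M\rtimes\fsl_2(\Qp)$ with $M=\Qp^2$, since $\fsl_2(\Qp)$ is a quotient of it. We use the inner group $M\rtimes\mathrm{SL}_2(\Qp)$.

A subalgebra $\h$ with no generic element either lies in $M$, giving three orbits, or maps onto a nilpotent line. In the second case we may assume that the line is spanned by the elementary upper triangular matrix $e$. Then $\h\cap M$ is $0$, $eM$ or $M$, and $\h=\Qp(e+v)+(\h\cap M)$ for some $v\in M$. Conjugation by $M$ alters $v$ by an arbitrary element of $eM$, so we may take $v=(0,b)$. The matrix $\mathrm{diag}(t,t^{-1})$ replaces $b$ by $t^{-3}b$, so there are finitely many orbits.
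\end{prf}

\begin{lemma}\label{lsuffb}
The algebras of type (b) are sparse.
\end{lemma}

\begin{prf}
The first is a quotient of the second, so let $\g=\m_6\rtimes\Qp y$. Every element outside $\m_6$ is generic, so we need only consider subalgebras $\h\subseteq\m_6$. Such an $\h$ has a unique reduced echelon basis
\[
v_i=e_i+\sum_{j>i,\ j\notin S}c_{ij}e_j\qquad(i\in S),
\]
where $S\subseteq\{1,2,3,4,5,7\}$. Call $j-i$ the weight of $c_{ij}$. The map $\exp(s\ad y)$ multiplies $c_{ij}$ by $\exp((j-i)s)$. So it suffices to move $\h$, using $\exp(\ad\m_6)$, to a subalgebra with at most one non-zero coefficient $c_{ij}$.

The map $\exp(s\ad e_k)$ sends $v_i$ to $v_i+s[e_k,e_i]$ plus terms of index greater than $i+k$. Restoring echelon form changes this vector only in the positions of $S$ and in positions greater than $i+k$. So the map preserves $S$ and all coefficients of weight less than $k$. If $[e_k,e_i]\ne0$ and $i+k\notin S$, it changes $c_{i,i+k}$ by $\pm s$. Taking $k=1,\dots,5$ in turn, we can therefore clear one such coefficient of each weight for which there is one.

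If $i,j\in S$ and $[e_i,e_j]\ne0$, then $i+j\in S$. Thirty sets $S$ satisfy this condition. Seven are final segments of $\{1,2,3,4,5,7\}$, including the empty one, and have no coefficients. The other twenty-three are shown below. Sets are written as strings, and $c_{ij}$ is written $ij$.
\[
\begin{array}{l|l|l||l|l|l}
S&\text{cleared}&\text{left}&S&\text{cleared}&\text{left}\\ \hline
3&34,35,37&-&2&23,25,27&24\\
4&45,47&-&27&23,25&24\\
5&57&-&257&23&24\\
35&34,57,37&-&2357&34&24\\
45&57,47&-&247&23,25&45\\
37&34,35&-&17&13,14,15&12\\
47&45&-&157&13,14&12\\
347&45,35&-&1457&13&12\\
357&34&-&13457&-&12\\
2457&23&-&&&\\ \hline
24&23,25,27&45,47&1&13,14,15&12,17\\
145&13,47&12,17,57&15&13,14&12,17,57
\end{array}
\]
Only the four cases below the line need further argument. In each of them $e_7\notin\h$.

If $S=24$, then $[v_2,v_4]=c_{45}e_7$, so $c_{45}=0$.

If $S=145$, then $[v_1,v_5]=c_{12}e_7$ and $[v_1,v_4]=e_5$, so $c_{12}=c_{57}=0$.

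If $S=1$, then $\exp(s\ad e_5)$ sends $v_1$ to $v_1-sc_{12}e_7$. So either $c_{12}=0$ or we can clear $c_{17}$.

If $S=15$, then $[v_1,v_5]=c_{12}e_7$, so $c_{12}=0$. Now $\exp(s\ad e_4)$ fixes $v_5$ and sends $v_1$ to $v_1-se_5$, and so replaces $c_{17}$ by $c_{17}+sc_{57}$. So either $c_{57}=0$ or we can clear $c_{17}$.
\end{prf}

Proposition \ref{pnec} and Lemmas \ref{lsuffa} and \ref{lsuffb} together give the classification.

\begin{thm}\label{tlie}
A non-zero finite-dimensional Lie algebra over $\Qp$ is sparse if and only if it belongs to $\mathcal L_p$.
\end{thm}

\section{When $\con(G)$ is Countable}

\paragraph{Noetherian Groups}
We begin with a restriction that holds without any hypothesis on the rank. For $H=G$ it was observed in \cite{BBB}.

\begin{propn}\label{pnoeth}
Let $G$ be a profinite group with $\con(G)$ countable. Then $\sub(H)$ has an isolated point for every subgroup $H$. Consequently $G$ has an open normal subgroup which is a direct product of Noetherian pro-$p$ groups, for finitely many distinct primes $p$.
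\end{propn}

\begin{prf}
The $G$-conjugacy classes partition $\sub(H)$ into countably many closed sets. By Baire's theorem one of them contains a basic open set $B(K,N)$ of $\sub(H)$. This set has $KN$ as a member, and all its members are subgroups of $KN$. Conjugate subgroups have images of the same order in each finite quotient of $G$, so neither can properly contain the other. Hence $B(K,N)=\{KN\}$.

By Theorem \ref{tgs}(i), every $H$ is finitely generated. The same result, applied to $G$, gives an open normal pronilpotent subgroup with finitely many non-trivial Sylow subgroups.
\end{prf}

\paragraph{Groups of Finite Rank}
To pass from Lie algebras to groups we need to control finite subgroups. The next lemma is well known for a single prime, and we include the usual averaging argument.

\begin{lemma}\label{lfin}
Let $W$ be a profinite group with an open normal subgroup $\prod_{p\in\pi}Q_p$, where $\pi$ is a finite set of primes and $Q_p$ is a pro-$p$ group of finite rank. Then $W$ has finitely many conjugacy classes of finite subgroups.
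\end{lemma}

\begin{prf}
We may assume $\pi\ne\emptyset$. Put $W_p=W/\prod_{q\ne p}Q_q$. Then $W$ embeds as an open subgroup of $\prod_pW_p$, and a finite subgroup of this product lies in the product of its projections. So it suffices to treat each $W_p$. Thus we assume that $W$ has an open normal uniform pro-$p$ subgroup $Q$.

Let $\Lambda=\log Q$ and $Q(n)=\exp(p^n\Lambda)$. By the Campbell--Hausdorff formula, $\log(xx')\equiv\log x+\log x'$ modulo $p^{2n}\Lambda$ for $x,x'\in Q(n)$. Finite subgroups meet $Q$ trivially, so their orders divide $|W:Q|$. Let $p^a$ be the $p$-part of this index.

Suppose that $F$ and $F'$ are finite, with $FQ(n)=F'Q(n)$ and $n>2a$. Then $F'=\{c(f)f\mid f\in F\}$ for a function $c\colon F\to Q(n)$, and $\ell=\log c$ satisfies
\[
\ell(fh)\equiv\ell(f)+f\cdot\ell(h)\pmod{p^{2n}\Lambda}.
\]
Put $b=|F|^{-1}\sum_h\ell(h)\in p^{n-a}\Lambda$. Summing over $h$ gives $\ell(f)\equiv b-f\cdot b$ modulo $p^{2n-a}\Lambda$. So, for $g=\exp b$,
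\[
g^{-1}c(f)fg=\bigl(g^{-1}\,c(f)\,fgf^{-1}\bigr)f\in Q(2n-2a)f\subseteq Q(n+1)f.
\]
Thus $F$ and $g^{-1}F'g$ have the same image modulo $Q(n+1)$. By induction $F$ and $F'$ are conjugate modulo every $Q(m)$, and hence conjugate. So the class of a finite subgroup is determined by its image in the finite group $W/Q(2a+1)$.
\end{prf}

\begin{propn}\label{ptransfer}
Let $G$ be a profinite group with an open normal subgroup $U=\prod_{p\in\pi}U_p$, where $\pi$ is a finite set of primes and $U_p$ is a pro-$p$ group of finite rank with Lie algebra $\g_p$. Then $\con(G)$ is countable if and only if every $\g_p$ is sparse.
\end{propn}

\begin{prf}
Suppose that $\con(G)$ is countable. Each $G$-class splits into finitely many $U$-classes, and subgroups of $U_p$ that are conjugate in $U$ are conjugate in $U_p$. So $\con(U_p)$ is countable. Every subalgebra of $\g_p$ comes from a subgroup of $U_p$, so $\g_p$ is sparse.

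Conversely, suppose that every $\g_p$ is sparse. For $H\le G$ we have $H\cap U=\prod_p(H\cap U_p)$. Let $\h_p$ be the Lie algebra of $H\cap U_p$. The group $U$ has countably many orbits on the tuples $(\h_p)$. So it suffices to show that the subgroups $H$ with a given tuple lie in countably many classes.

Fix a subgroup $L\le U$ with that tuple. Then $H\cap L$ is open in both $H$ and $L$, so its core $K$ in $H$ is open in both. As $L$ is finitely generated, there are countably many possibilities for $K$. For each of them, $H/K$ is a finite subgroup of $N_G(K)/K$. This group satisfies the hypothesis of Lemma \ref{lfin}, so only finitely many classes of $H$ arise from each $K$.
\end{prf}

\paragraph{General Case}
We can now prove the main result.

\begin{thm}\label{tmain}
Let $G$ be an infinite profinite group, and consider the following conditions.
\begin{enumerate}
\item[(i)] $G$ has countably many conjugacy classes of closed subgroups.
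\item[(ii)] $G$ has fewer than $2^{w(G)}$ conjugacy classes of closed subgroups.
\item[(iii)] $G$ has an open subgroup $P_1\times\cdots\times P_n$, where $p_1,\dots,p_n$ are distinct primes and $P_i$ is an analytic pro-$p_i$ group whose Lie algebra belongs to $\mathcal L_{p_i}$.
\end{enumerate}
Then (i) and (ii) are equivalent, and (iii) implies both. All three are equivalent unless $G$ contains a Noetherian pro-$p$ group of infinite rank for some prime $p$.
\end{thm}

\begin{prf}
The equivalence of (i) and (ii) is Corollary \ref{cdich}. If (iii) holds, then the core of the given subgroup is a product of open subgroups of the $P_i$. So (i) follows from Theorem \ref{tlie} and Proposition \ref{ptransfer}.

Suppose that (i) holds. Proposition \ref{pnoeth} gives an open normal subgroup $\prod_{p\in\pi}U_p$ with $\pi$ finite and each $U_p$ Noetherian. If every $U_p$ has finite rank, then by Proposition \ref{ptransfer} and Theorem \ref{tlie} the Lie algebra of $U_p$ is zero or belongs to $\mathcal L_p$. Discarding the finite factors gives (iii).
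\end{prf}

\begin{cor}\label{cclasses}
Conditions (i)--(iii) are equivalent if the infinite profinite group $G$ has finite rank, is virtually soluble, or is a compact subgroup of $\mathrm{GL}_n(F)$ for a non-archimedean local field $F$.
\end{cor}

\begin{prf}
Let $P$ be a Noetherian pro-$p$ subgroup of $G$. We show that it has finite rank. The first case is trivial. If $P$ is virtually soluble, then it has a finite series whose factors are finite or finitely generated abelian, so it has finite rank. If $F$ has characteristic zero, then $G$ is analytic and so has finite rank.

Let $F$ have positive characteristic $\ell$, and suppose that $P$ is not virtually soluble. By Pink \cite[Corollary 0.5]{Pink}, $P$ then has a section $\Delta/Z$, where $Z$ is finite and $\Delta$ is a compact open subgroup of $\mathbf H(E)$, for a non-trivial semisimple group $\mathbf H$ over a local field $E$ of characteristic $\ell$. Let $T_k$ be the congruence subgroups of a maximal $E$-torus of $\mathbf H$. For large $k$ they are abelian pro-$\ell$ subgroups of $\Delta$, and $T_k/T_{2k}$ is elementary abelian of rank at least $k$. So they are not finitely generated, and $P$ is not Noetherian, a contradiction.
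\end{prf}

By \cite{BBB}, for the groups in Corollary \ref{cclasses} condition (iii) is also necessary and sufficient for the category of rational $G$-spectra to be stratified.

\begin{example}
The groups $\mathrm{SL}_2(\Zp)$ and $\Zp^2\rtimes\mathrm{SL}_2(\Zp)$ have countably many conjugacy classes of subgroups, while $\mathrm{GL}_2(\Zp)$ and $\mathrm{SL}_3(\Zp)$ have $2^{\aleph_0}$. Every compact $p$-adic analytic group of dimension at least eight has $2^{\aleph_0}$. In each of dimensions six and seven, those with countably many form a single commensurability class.
\end{example}

The exceptional case left open by Theorem \ref{tmain} is further restricted by the next result. It applies to the factors $U_p$ in the proof of that theorem, since these also have countably many classes. The use of Baire's theorem here is the one noted in \cite[Section 1.3]{BCEL}.

\begin{propn}
Let $P$ be a pro-$p$ group with $\con(P)$ countable. Then the lower central factors of $P$ have bounded rank.
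\end{propn}

\begin{prf}
The group $P$ is covered by countably many compact sets $\bigcup_gC^g$ with $C$ procyclic. So one of these contains a coset of an open normal subgroup $N$. Let $M\le N$ be open and normal in $P$, and use bars for images in $P/M$. Counting the elements of the coset gives $|\bar N|\le|\bar P:N_{\bar P}(\bar C)|\,|\bar C|$, that is, $|N_{\bar P}(\bar C):\bar C|\le|P:N|$. So the centre of $\bar P$ has rank at most $1+\log_p|P:N|$.

The same bound follows for $\gamma_n(P)/\gamma_{n+1}(P)$ as soon as $\gamma_{n+1}(P)\le N$. The finitely many remaining factors are finitely generated, by Proposition \ref{pnoeth}.
\end{prf}

\section{Profinite Groups of Large Weight}

For groups of uncountable weight, Theorem \ref{tgs}(iii) says that $\sub(G)$ and $\con(G)$ have the same size as $\{0,1\}^{w(G)}$. We now show that beyond $\aleph_1$ they never have its topology. Recall that a compact space is \textbf{dyadic} if it is a continuous image of a Cantor cube $\{0,1\}^I$. Every non-empty compact metrizable space is dyadic.

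\paragraph{An Obstruction to Dyadicity}
The following lemma is in the spirit of Shapiro's theorem \cite{Sha}. Its proof uses the finite product Ramsey theorem \cite[Section 5.1]{GRS}: given $n$ and $r$, if $N$ is large and the $2\times2$ subgrids of an $N\times N$ grid are coloured with $r$ colours, then there is an $n\times n$ subgrid in which they all have the same colour.

\begin{lemma}\label{lgrid}
Let $X$ be a compact space. Suppose that each $x\in X$ is assigned an equivalence relation $\sim_x$ on $\omega_2$, in such a way that
\begin{enumerate}
\item[(i)] $\{x\mid\alpha\sim_x\beta\}$ is clopen for all $\alpha$ and $\beta$, and
\item[(ii)] for any distinct $\alpha_1,\dots,\alpha_n,\beta_1,\dots,\beta_n$ there is an $x$ such that $\alpha_i\sim_x\beta_j$ if and only if $i=j$.
\end{enumerate}
Then $X$ is not dyadic.
\end{lemma}

\begin{prf}
The hypotheses pull back along continuous surjections, so suppose for a contradiction that $X=\{0,1\}^I$. For each $\alpha<\omega_1\le\beta<\omega_2$ there are an integer $m$, an injection $s_{\alpha\beta}\colon\{1,\dots,m\}\to I$ and a set $R\subseteq\{0,1\}^m$ such that
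\[
\alpha\sim_x\beta\iff x\circ s_{\alpha\beta}\in R.
\]
Call $(m,R)$ the type of $(\alpha,\beta)$. There are countably many types. So there is one type $(m,R)$ which, for $\aleph_2$ values of $\beta$, occurs with infinitely many $\alpha$. Since $\omega_1$ has only $\aleph_1$ finite subsets, there is for every $N$ an $N\times N$ grid of pairs all of this type.

Colour each $2\times2$ subgrid by the pattern of equalities among the $4m$ values of its four injections. Taking $N$ large, we obtain a homogeneous grid with rows $\alpha_1<\dots<\alpha_n$ and columns $\beta_1<\dots<\beta_n$, where $n=2^m+3$. Write $s_{ij}$ for $s_{\alpha_i\beta_j}$. As $n\ge3$, the truth of $s_{ij}(k)=s_{i'j'}(l)$ depends only on $k$, $l$ and the signs of $i-i'$ and $j-j'$.

Suppose that such an equality holds with $j<j'$. Then $s_{i1}(k)=s_{i'3}(l)=s_{i2}(k)$, so by homogeneity the $k$th value is constant along each row. The same follows if $j>j'$, and there is a similar statement for columns if $i\ne i'$. So each position $k$ has one of three properties: $s_{ij}(k)$ depends only on $i$; or it depends only on $j$; or $k$ is \emph{private}, meaning that no $s_{ij}(k)$ is a value of $s_{i'j'}$ with $(i',j')\ne(i,j)$.

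Take $x$ as in (ii). Since $n>2^m$, there are $i\ne j$ with $x\circ s_{ii}=x\circ s_{jj}$. Obtain $x'$ from $x$ by resetting the coordinate $s_{ij}(k)$ to $x(s_{ii}(k))$ for each private $k$. If $k$ is not private, then $s_{ij}(k)$ equals $s_{ii}(k)$ or $s_{jj}(k)$, and this coordinate has not been reset. Hence $x'\circ s_{ij}=x\circ s_{ii}\in R$, while $x'$ and $x$ agree on the values of $s_{ii}$, $s_{jj}$ and $s_{ji}$. Therefore
\[
\alpha_j\sim_{x'}\beta_j\sim_{x'}\alpha_i\sim_{x'}\beta_i\qquad\text{but}\qquad\alpha_j\not\sim_{x'}\beta_i,
\]
contradicting transitivity.
\end{prf}

\paragraph{Large Subgroup Spaces}
To apply the lemma we need many independent chief factors.

\begin{lemma}\label{lchief}
Let $G$ be a profinite group with $w(G)\ge\aleph_2$. Then there are an open normal subgroup $U$, a non-trivial finite group $M$ and continuous homomorphisms $\phi_\alpha\colon U\to M$, for $\alpha<\omega_2$, such that each $N_\alpha=\ker\phi_\alpha$ is normal in $G$, and any $k$ distinct $\phi_\alpha$ together map $U$ onto $M^k$.
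\end{lemma}

\begin{prf}
The group $G$ has at least $\aleph_2$ open normal subgroups, and each is joined to $G$ by a finite chief series. So for some open normal $U$ there are at least $\aleph_2$ open normal subgroups $N$ of $G$ such that $U/N$ is a chief factor of $G$. Otherwise, by induction on the length of the series, there would be at most $\aleph_1$ open normal subgroups in all. We may assume that these factors $U/N$ are all isomorphic to one group $M$.

Choose $N_\alpha$ from among these $N$ by recursion, so that it contains no finite intersection of earlier choices. This is possible because there are at most $\aleph_1$ such intersections, each of finite index in $G$. If $K$ is one of them, then $N_\alpha K=U$, since $U/N_\alpha$ is a chief factor. By induction on $k$, the group $U$ maps onto the product of any $k$ of the groups $U/N_\alpha$.
\end{prf}

\begin{thm}\label{tdyadic}
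For a profinite group $G$ the following are equivalent.
\begin{enumerate}
\item[(i)] $w(G)\le\aleph_1$.
\item[(ii)] $\sub(G)$ is dyadic.
\item[(iii)] $\con(G)$ is dyadic.
\end{enumerate}
\end{thm}

\begin{prf}
If (i) holds, then $\sub(G)$ is metrizable or, by Theorem \ref{tgs}(ii), a Cantor cube. So (i) implies (ii), and clearly (ii) implies (iii).

Suppose that $w(G)\ge\aleph_2$, and take $U$, $\phi_\alpha$ and $N_\alpha$ from Lemma \ref{lchief}. For $H\le G$ define
\[
\alpha\sim_H\beta\iff H\cap N_\alpha=H\cap N_\beta.
\]
This equivalence relation depends only on the conjugacy class of $H$. Whether $\alpha\sim_H\beta$ holds depends only on the image of $H$ in the finite group $G/(N_\alpha\cap N_\beta)$. So condition (i) of Lemma \ref{lgrid} holds for $X=\con(G)$.

Given distinct $\alpha_1,\dots,\alpha_n,\beta_1,\dots,\beta_n$, let
\[
H=\{u\in U\mid\phi_{\alpha_i}(u)=\phi_{\beta_i}(u)\text{ for all }i\}.
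\]
Then $\alpha_i\sim_H\beta_i$ for all $i$. If $i\ne j$, Lemma \ref{lchief} provides $u\in H$ with $\phi_{\alpha_i}(u)=1$ and $\phi_{\beta_j}(u)\ne1$, so $\alpha_i\not\sim_H\beta_j$. By Lemma \ref{lgrid}, $\con(G)$ is not dyadic.
\end{prf}

Together with Theorem \ref{tgs}(ii), this gives the following.

\begin{cor}
Let $G$ be a profinite group of uncountable weight. Then $\sub(G)$ is homeomorphic to a Cantor cube if and only if $w(G)=\aleph_1$.
\end{cor}

\end{document}
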